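\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Poincar\'e--Bendixson for non-convex balance laws]{A Poincar\'e--Bendixson theorem for bistable balance laws with non-convex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Balance laws, non-convex flux, rotating waves}

\begin{abstract}
Periodic entropy solutions of a scalar balance law with strictly convex flux are known to approach constants or rotating waves.
Without convexity, shocks emit characteristics, new families of waves appear, and the classical proof breaks down.
We consider a bistable source and an arbitrary smooth, nowhere affine flux.
For piecewise monotone data lying between the two stable states, we show that the $\omega$-limit set consists entirely of rotating waves.
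The same holds for bounded solutions when the source is linear.
The proof uses an $L^1$ contraction for the reciprocal of the slope, viewed as a function of the level, against a nested family of periodic viscous waves.
\end{abstract}
\maketitle

\section{Introduction}

The scalar balance law
\begin{equation}\label{law}
\partial_t u+\partial_x f(u)=g(u),\qquad x\in\T=\R/L\mathbb Z,
\end{equation}
is the simplest model in which an instability is saturated by shocks, as happens in roll waves.
Its basic solutions are the \emph{rotating waves}: entropy solutions of the form $\phi(x-ct)$.
We count the equilibria of $g$ among them.
The Poincar\'e--Bendixson problem for \eqref{law} asks whether these are the only long-time limits.

For the parabolic equation
\begin{equation}\label{visc}
\partial_t u^\e+\partial_x f(u^\e)=\e\,\partial_x^2u^\e+g(u^\e)
\end{equation}
the answer is yes, for every flux, by work of Angenent and Fiedler~\cite{AF} and Matano~\cite{Mat} (see also~\cite{FMP}).
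Those proofs depend on the strict decrease of the number of intersections of two solutions at a tangency.
This property is lost when $\e=0$, and the limits $t\to\infty$ and $\e\to0$ cannot simply be exchanged.

For strictly convex $f$ the problem was solved by Fan and Hale~\cite{FH}, Lyberopoulos~\cite{Lyb94} and Sinestrari~\cite{Sin}, and the connecting orbits were later described by H\"arterich~\cite{Har}.
Convexity guarantees that extremal backward characteristics never end on a shock.
A solution that does not become constant must then carry an everlasting characteristic, and this characteristic fixes the speed of the limiting wave.

This mechanism fails as soon as $f$ has an inflection point.
Take $f(u)=u^3/3$, $g(u)=u$ and $c=p^2$ with $p>0$.
Let $\phi$ rise from $p$ to $2p$ according to $(\phi^2-p^2)\phi'=\phi$, jump to $-p$, fall to $-2p$ by the same equation, and jump back to $p$.
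Both jumps are admissible, and $\phi(x-ct)$ is a rotating wave of period $(3-2\ln2)p^2$.
Its speed depends on its amplitude, and every characteristic is emitted by one shock and absorbed by the next.
Information thus travels round the circle in a delayed feedback loop, which might conceivably sustain oscillations.

Less is known about non-convex fluxes.
Fluxes with one inflection point were studied by Conlon~\cite{Con} and Dafermos~\cite{Daf} without a source, and by Lyberopoulos~\cite{Lyb92} with a linear source.
The last of these is the work closest to ours.
Duch\^ene and Rodrigues~\cite{DR} classify the non-degenerate traveling waves of general balance laws by their stability, but that theory is local, and the global results they review assume strict convexity.
To our knowledge, no Poincar\'e--Bendixson theorem has been proved for a general flux, even when $g$ is bistable.

In this paper we prove one.
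Let $J=(a_-,a_+)$ with $a_-<0<a_+$, let $f$ and $g$ be smooth, and assume
\begin{gather}
f\text{ is affine on no subinterval of }J,\label{Hf}\\
g(a_\pm)=0,\quad g'(a_\pm)<0<g'(0),\quad vg(v)>0\ \text{ for }v\in J\setminus\{0\}.\label{Hg}
\end{gather}
A function on $\T$ is \emph{piecewise monotone} if $\T$ splits into finitely many arcs on each of which it is monotone.

\begin{theorem}\label{main}
Assume \eqref{Hf}--\eqref{Hg}.
Let $u$ be the entropy solution of \eqref{law} with piecewise monotone initial data $u_0$ taking values in a compact subset of $J$.
Then every sequence $t_n\to\infty$ has a subsequence along which
\[
u(t_n+t,x)\to\phi(x-ct)\qquad\text{in }C_{\rm loc}(\R;L^1(\T))
\]
for some rotating wave $\phi(x-ct)$.
\end{theorem}

No restriction is placed on the number or the degeneracy of the inflection points of $f$, on the size of the shocks, or on the set of rotating waves.
Sources without stable states are covered as well.

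\begin{corollary}\label{linear}
Let $f$ be smooth and nowhere affine, and let $g$ be smooth with $g'(0)>0$ and $vg(v)>0$ for $v\ne0$, for instance $g(u)=u$.
Then the conclusion of Theorem~\ref{main} holds for every bounded entropy solution with piecewise monotone initial data.
\end{corollary}

\begin{corollary}\label{recur}
Let $u$ be as in Theorem~\ref{main} or Corollary~\ref{linear}.
\begin{enumerate}
\item If $u(t_n,\cdot+x_n)\to u_0$ in $L^1$ for some $t_n\to\infty$ and $x_n\in\T$, then $u$ is a rotating wave. In particular, $u$ cannot be a time-periodic or quasi-periodic solution of any other kind.
\item If \eqref{law} has at most countably many rotating waves up to translation, then $\|u(t,\cdot)-\phi(\cdot-\xi(t))\|_{L^1}\to0$ for a single profile $\phi$ and some function $\xi$.
\end{enumerate}
\end{corollary}

In three respects we obtain less than is known for convex fluxes.
Our data are piecewise monotone, they do not cross a stable zero of $g$, and we do not prove that the limiting profile is unique when there is a continuum of waves.
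For a general flux these questions remain open.

The proof avoids characteristics.
On a monotone piece of $u^\e$, the reciprocal slope $1/|\partial_xu^\e|$, as a function of the level, solves a conservation law of fast diffusion type.
Periodic traveling waves of \eqref{visc} form a one-parameter family of stationary solutions of that law.
Each of them provides a Lyapunov functional whose total dissipation is bounded independently of $\e$ and of time.
Subtracting the functionals of two neighboring waves shows that the peaks of $u$ stop moving, and the same two waves then squeeze the whole profile.

Several ingredients have precedents.
The nested family of periodic orbits, with the speed as a free parameter, appears in the parabolic theory~\cite{AF,FRW} and rests on Duff's rotated vector fields~\cite{Duff}.
Our functional is related to those of Zelenyak~\cite{Zel} and Matano~\cite{Mat}.
The use of $L^1$ distances to a family of stationary solutions goes back at least to Osher and Ralston~\cite{OR}.
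Ballew, Iyer and Pego~\cite{BIP} identify a long-time limit by differentiating such distances in the parameter, and our subtraction is a finite difference version of this device.

\subsection*{Plan of this paper}
Section~\ref{S2} states the lemmas and deduces the results above from them.
Section~\ref{S3} constructs the viscous waves and estimates them uniformly in $\e$.
Section~\ref{S4} bounds the dissipation and selects good approximations of $u$ at late times.
Section~\ref{S5} shows that these approximations move rigidly in the limit.

\section{Proof of the main theorem}\label{S2}

We describe the steps of the proof in turn, leaving the technical arguments to later sections.
Changing $f$ outside $\bar J$, we may assume that $f'$ is bounded.
Constants $C$ never depend on $\e$ or $n$.

Fix a compact interval $I\subset J$ whose interior contains $0$ and the closure of the range of $u_0$.
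There are $N$ and smooth functions $u_0^\e\colon\T\to I$ converging to $u_0$ in $L^1$, each with at most $N$ critical points, all non-degenerate.
Let $u^\e$ solve \eqref{visc} with these data.
Then $u^\e\to u$ in $C([0,T];L^1)$ for every $T$~\cite{Kru}.
Moreover, $u^\e$ lies between the solutions $h_\pm(t)$ of $\dot h=g(h)$ that start at the end points of $I$.
Hence there are $T_\e\to\infty$ such that $a_-+\e\le u^\e\le a_+-\e$ for $t\le T_\e$.

We use Angenent's theorem~\cite{Ang}: a non-trivial solution of a linear uniformly parabolic equation on $\T$ with smooth coefficients has finitely many zeros at positive times, and their number is non-increasing and drops whenever there is a multiple zero.
Applied to $\partial_xu^\e$, it shows that $u^\e(t,\cdot)$ has at most $N$ critical points, which are non-degenerate except at $N$ times at most.
Between these times the critical points lie on smooth curves, and
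\begin{equation}\label{extrema}
\dot m\ge g(m)\ \text{ for a local minimum value }m,\qquad
\dot M\le g(M)\ \text{ for a local maximum value }M.
\end{equation}
In particular $u(t,\cdot)$ has total variation at most $N|J|$, so $t\mapsto u(t,\cdot)$ is uniformly Lipschitz in $L^1$.

\subsection{Periodic viscous waves}
Choose a smooth $g_\e$ equal to $g$ on $[a_-+\e,a_+-\e]$, with $vg_\e(v)>0$ for all $v\neq0$ and $g_\e(v)/v\to\infty$ as $|v|\to\infty$.
A \emph{cycle} is the orbit in the $(\varphi,\varphi')$ plane of a non-constant periodic solution, of any period, of
\begin{equation}\label{ode}
\e\varphi''=(f'(\varphi)-c)\varphi'-g_\e(\varphi).
\end{equation}
We call $c$ its speed, $M=\max\varphi>0$ its \emph{peak}, and $m=\min\varphi<0$ its \emph{valley}.
The modification of $g$ serves only to close the orbits.
We compare cycles with $u^\e$ only at levels where $g_\e=g$, so we drop the subscript.

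A cycle consists of the graphs $\varphi'=sP_s(\varphi)$, $s=\pm1$, where $P_s>0$ on $(m,M)$.
With $\rho_s=1/P_s$, equation \eqref{ode} reads
\begin{equation}\label{cycle}
\e P_s'=s(f'-c)-g\rho_s .
\end{equation}
Hats will denote the same quantities for a second cycle.

\begin{lemma}\label{cycles}
Every $M>0$ is the peak of exactly one cycle, and its speed satisfies $|c|\le\|f'\|_\infty+1$.
If $M<\hat M$, then $\hat m<m$ and $P_s<\hat P_s$ on $(m,M)$.
The map $M\mapsto m$ is a homeomorphism of $(0,\infty)$ onto $(-\infty,0)$.
\end{lemma}

\begin{lemma}\label{estimates}
\begin{enumerate}
\item Let $0<M<\hat M\le a_+-\e$ and $\Gamma=\e\sum_s\hat P_s(M)$. Then
\begin{equation}\label{Gamma}
\Gamma=\sum_s\int_M^{\hat M}g\hat\rho_s\,dv\le4\int_M^{\hat M}|f'-\hat c|\,dv+C\sqrt\e,
\end{equation}
and each of the quantities
\begin{equation}\label{gaps}
M|c-\hat c|,\qquad \sup_{(0,M)}\e\sum_s(\hat P_s-P_s),\qquad \sum_s\int_0^Mg(\rho_s-\hat\rho_s)\,dv
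\end{equation}
is at most $\Gamma$.
\item Let $M_0\in(0,a_+)$ and let $K\subset J$ be compact. For small $\e$, every cycle with peak in $[M_0,a_+-\e]$ satisfies
\[
\sum_s\int_{K\cap(m,M)}\rho_s\,dv\le C(M_0,K).
\]
\end{enumerate}
\end{lemma}

\subsection{An $L^1$ contraction for the reciprocal slope}
A \emph{branch} of $u^\e$ is its restriction to the arc between two consecutive critical points.
Let $s=\pm1$ be the sign of $\partial_xu^\e$ on a branch, and let $X(t,v)$ be the position, lifted to $\R$, at which the branch takes the value $v$.
Regard $p=|\partial_xu^\e|$ and $q=1/p=s\,\partial_vX$ as functions of $(t,v)$.
Then \eqref{visc} becomes $s\,\partial_tX+gq=sf'-\e\,\partial_vp$.
Combining this with \eqref{cycle} gives
\begin{equation}\label{speed}
s(\partial_tX-c)=g(\rho_s-q)-\e\,\partial_v(p-P_s).
\end{equation}
Differentiating in $v$, we obtain
\[
\partial_t(\rho_s-q)+\partial_v\bigl(g(\rho_s-q)\bigr)=\e\,\partial_v^2(p-P_s).
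\]
Here $\rho_s-q$ and $p-P_s$ have the same sign. Define
\[
Q=(\rho_s-q)^+,\quad Z=\e(p-P_s)^+,\qquad
\tilde Q=(q-\rho_s)^+,\quad\tilde Z=\e(P_s-p)^+.
\]
By Kato's inequality, $\mu=\partial_v^2Z-\e\mathbf 1_{\{p>P_s\}}\partial_v^2(p-P_s)$ is, for each $t$, a non-negative measure in $v$. With this $\mu$,
\begin{equation}\label{kato}
\partial_tQ+\partial_v(gQ)=\partial_v^2Z-\mu,\qquad
\partial_t\tilde Q+\partial_v(g\tilde Q)=\partial_v^2\tilde Z-\mu .
\end{equation}
Near an end of the branch lying in $(m,M)$ we have $p<P_s$, so $Q=Z=0$ there.
We extend $Q$, $Z$ and $\mu$ by zero to the levels that the branch does not reach.
The first equation in \eqref{kato} then holds for all $v\in(m,M)$.

The \emph{dissipation} $d(t)$ of a cycle is the mass of $\mu$ in $(m,M)$, summed over all branches.
A cycle is \emph{admissible} if $M$ and $m$ are regular values of $u^\e$ on $(0,\infty)\times\T$.

\begin{lemma}\label{dissipation}
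The peaks of admissible cycles are dense in $(0,\infty)$.
For small $\e$, every admissible cycle with peak in $[M_0,a_+-\e]$ satisfies $\int_0^{T_\e}d(t)\,dt\le C(M_0)$.
\end{lemma}

For each $M$ in $D=\mathbb Q\cap(0,a_+)$ and each small $\e$, fix an admissible cycle $\mathcal C_M$ whose peak is within $\e$ of $M$.
When no confusion is possible, we write $M$ for this peak as well.
Along a sequence $\e_k\to0$, the speed of every $\mathcal C_M$ converges to a limit $c(M)$.
By Lemma~\ref{estimates}(2) we may also arrange that, for $M>a_+/2$,
\[
\Lambda(M)=\lim_{k\to\infty}\sum_s\int_{a_+/2}^M\rho_s\,dv
\]
exists. Lemma~\ref{estimates}(1) gives
\begin{equation}\label{clip}
|c(M)-c(\hat M)|\le\frac4M\int_M^{\hat M}|f'-c(\hat M)|\,dv\qquad(M<\hat M).
\end{equation}
Thus $c$ extends to a continuous function on $(0,a_+]$, which still satisfies \eqref{clip}.

\subsection{Approximations at late times}
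The substitution $u\mapsto-u$ preserves our hypotheses.
Every statement about positive levels therefore has a mirror version for negative levels.

\begin{lemma}\label{late}
Let $t_n\to\infty$.
After passing to a subsequence, there are viscosities $\e_n\to0$, taken from the sequence above, with $t_n+n\le T_{\e_n}$, such that the functions $u_n(t,x)=u^{\e_n}(t_n+t,x)$, $|t|\le n$, have the following properties and their mirror versions.
\begin{enumerate}
\item $\sup_{|t|\le n}\|u_n(t,\cdot)-u(t_n+t,\cdot)\|_{L^1}\to0$.
\item All critical points of $u_n(t,\cdot)$ are non-degenerate, and no local minimum value equals $a_+/2$.
\item For every $M\in D$, the integral of the dissipation of $\mathcal C_M$ over $|t|\le n$ tends to $0$.
\item If $\limsup_{M\to a_+}\Lambda(M)<\infty$, there are cycles with peaks $\hat M_n\to a_+$, $\hat M_n\le a_+-\e_n$, for which $\hat Q,\hat Z\to0$ in $L^1_{\rm loc}(\R\times(0,a_+))$ on every branch.
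\end{enumerate}
\end{lemma}

By (2), each local minimum of $u_n$ either stays below $a_+/2$, in which case we call it \emph{low}, or stays above $a_+/2$.
Along a subsequence, the number and cyclic order of the minima of each kind do not depend on $n$.
Let $\dot h=g(h)$ with $h(0)=a_+/2$.
By \eqref{extrema}, a low minimum is at most $h(t-n)$, which tends to $0$.
Any other minimum is at least $h(t+n)$, which tends to $a_+$.

A \emph{hump} is the arc between two consecutive low minima.
Its \emph{height} $H_n(t)$ is the positive part of the maximum of $u_n(t,\cdot)$ on it.
Fix compact sets of times and of levels $v\in(0,a_+)$, and take $n$ large.
Then each such level $v<H_n(t)$ is taken exactly twice in the hump: once on its first branch, which rises, and once on its last branch, which falls.
We call these the two branches of the hump and label them by $s=\pm1$.

\subsection{Rigidity of humps}
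The next two lemmas are the core of the proof.

\begin{lemma}\label{height}
Along a subsequence, the height of each hump converges, locally uniformly in $t$, to a constant $H\in[0,a_+]$.
\end{lemma}

\begin{lemma}\label{rigid}
If $H>0$, then on both branches of the hump, for all $t\in\R$ and $\chi\in C_c^\infty(0,H)$,
\[
\int\chi(v)\bigl(X_n(t,v)-X_n(0,v)\bigr)\,dv\to c(H)\,t\int\chi\,dv .
\]
\end{lemma}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{main}]
By the variation bound and the Arzel\`a--Ascoli theorem, we may assume that $u(t_n+\cdot,\cdot)\to U$ in $C_{\rm loc}(\R;L^1)$.
The limit $U$ is an entropy solution, and the functions $u_n$ of Lemma~\ref{late} also converge to it.
If $u_n$ has no low minimum, then $U\equiv a_+$ and we are done.
The same applies in the mirror situation, so we exclude both cases.

Consider a branch of a hump with $H>0$.
The functions $X_n(t,\cdot)$ are monotone, with oscillation at most $L$.
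After choosing the lifts suitably and passing to a subsequence, $X_n(0,\cdot)$ converges pointwise on $(0,H)$ to a monotone function $X_0$.
Lemma~\ref{rigid} and monotonicity then give
\[
X_n(t,v)\to X_0(v)+c(H)t
\]
for every $t$ and every continuity point $v$ of $X_0$.
The mirror statement holds at negative levels.

Two of these level curves never meet on $\T$ if they belong to different levels or different branches.
The difference of their lifts therefore changes by less than $L$ over any time interval.
Hence all the limiting speeds, at positive and negative levels, have a common value $c$.

Let $v\in(0,a_+)$ differ from the limiting heights.
For large $n$, the set $\{u_n(t,\cdot)>v\}$ is the union, over the humps with $H>v$, of the arcs between their two branches.
It follows that, for each $t$ and almost every $v>0$,
\[
\{U(t,\cdot)>v\}=\{U(0,\cdot)>v\}+ct
\]
up to a null set.
The same holds for the sets $\{U(t,\cdot)<-v\}$.
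Thus $U(t,x)=U(0,x-ct)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
Change $g$ outside a compact interval containing $0$ and the range of $u$ in its interior, so that \eqref{Hg} holds on a larger interval.
This does not affect $u$ or its limits, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{recur}]
In case (1), Theorem~\ref{main} shows that $u_0$ is the profile of a rotating wave, and we conclude by uniqueness of entropy solutions.
In case (2), the $\omega$-limit set of $u$ modulo translations is a connected metric space with at most countably many points.
It is therefore a single point.
\end{proof}

\section{Periodic viscous waves}\label{S3}

\subsection{Existence and nesting}
\begin{proof}[Proof of Lemma~\ref{cycles}]
Fix $M>0$ and $c$, and solve \eqref{ode} with $\varphi(0)=M$, $\varphi'(0)=0$.
Follow $\varphi$ for $x>0$ as long as it decreases, and call its terminal value $m_-(c)$.
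Define $m_+(c)$ in the same way using $x<0$.
By \eqref{cycle}, the slope grows at most linearly in $|v|$ as $v\to-\infty$.
Since $g(v)/v\to\infty$, the last term in \eqref{cycle} then forces the slope to vanish.
So $m_\pm$ are finite.
They are not positive, because $\varphi''<0$ at a critical point where $\varphi>0$.

If $m_-(c)<0$, it is attained at a simple zero of $\varphi'$, so $m_-$ is continuous at $c$.
If $m_-(c)=0$, the orbit tends monotonically to the origin.
This requires $c>f'(0)$, so the origin is a sink.
For nearby speeds the orbit then enters a small trapping neighborhood of the origin, and $m_-$ is again continuous at $c$.
Similarly $m_+$ is continuous, and $m_+(c)=0$ requires $c<f'(0)$.

Let $G(v)=\int_0^vg$.
The energy $\e\varphi'^2/2+G(\varphi)$ has derivative $(f'(\varphi)-c)\varphi'^2$.
For $c>\sup f'$ this gives $G(m_-)<G(M)<G(m_+)$, and hence $m_->m_+$.
For $c<\inf f'$ the inequality is reversed.
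Thus $m_-=m_+$ for some $c$ with $|c|\le\|f'\|_\infty+1$.
The common value cannot be $0$, so the orbit is a cycle.
In the same way, every negative number is the valley of a cycle.

Now let $\mathcal R$ be the closed region bounded by a cycle of speed $c$.
The vector field of speed $\hat c$ differs from that of speed $c$ by $(0,(c-\hat c)\varphi'/\e)$.
On $\partial\mathcal R$ it points weakly inward if $\hat c\ge c$, and weakly outward if $\hat c\le c$.
By Nagumo's theorem, $\mathcal R$ is forward or backward invariant for the corresponding flow.
In either case, a cycle that meets $\mathcal R$ is contained in $\mathcal R$.
Consequently, two cycles with a common point coincide.
As all cycles surround the origin, distinct cycles are strictly nested.
The map $M\mapsto m$ is thus a decreasing bijection, and hence a homeomorphism.
\end{proof}

\subsection{Estimates uniform in the viscosity}
\begin{proof}[Proof of Lemma~\ref{estimates}]
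Let $E=\e\sum_sP_s$. Summing \eqref{cycle} over $s$ gives
\begin{equation}\label{E}
E'=-g\sum_s\rho_s,\qquad E(m)=E(M)=0 .
\end{equation}
Let $0\le v<M$.
Multiply \eqref{cycle} by $P_s$, and integrate from the point where $P_s$ is largest on $[v,M]$ up to $M$.
Solving the resulting quadratic inequality gives
\begin{equation}\label{upper}
\e P_s(v)\le2\int_v^M|f'-c|+\Bigl(2\e\int_v^M|g|\Bigr)^{1/2}.
\end{equation}
The same bound holds for $m<v\le0$, with the integrals taken over $[m,v]$.
Applied to the larger cycle, \eqref{E} and \eqref{upper} give \eqref{Gamma}.

For the two cycles in part (1) we have
\begin{equation}\label{gapeq}
\e(\hat P_s-P_s)'=s(c-\hat c)+g(\rho_s-\hat\rho_s),
\end{equation}
and the last term is non-negative on $(0,M)$.
Integrating over $(0,M)$ gives $s(c-\hat c)M\le\e\hat P_s(M)$ for both signs.
This bounds the first quantity in \eqref{gaps}.
Summing \eqref{gapeq} over $s$ shows that $\hat E-E$ increases on $(0,M)$ from a non-negative value to $\Gamma$, with derivative $g\sum_s(\rho_s-\hat\rho_s)$.
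This bounds the other two.

We turn to part (2).
By \eqref{E} and \eqref{upper},
\[
\sum_s\int_m^M|g|\rho_s\,dv=2E(0)\le C .
\]
So it suffices to bound $P_s$ from below on an interval $[-\delta,\delta]$ that depends only on $M_0$.

Put $f_c(v)=f(v)-cv$.
Integrating \eqref{cycle} gives $\int_v^Mg\rho_s\ge s(f_c(M)-f_c(v))$, and hence
\[
E(0)\ge\tfrac12\inf_{c\in\R}\operatorname*{osc}_{[0,M_0]}f_c>0
\]
by \eqref{Hf}.
On the other hand, the version of \eqref{upper} on $[m,0]$ gives $E(0)\le C|m|$ when $|m|$ is small.
Thus there is $\delta=\delta(M_0)>0$ with $[-2\delta,2\delta]\subset(m,M)\cap I$.

On this interval $P=P_s$ solves $\e PP'=bP-g$, where $b=s(f'-c)$.
There are positive constants such that $|b'|\le A$ and $\gamma|v|\le|g(v)|\le\gamma_1|v|$ there.
Replacing $v$ by $-v$ if necessary, we may assume that $b_0=b(0)\ge0$.
Set
\[
p_0=\frac{\gamma}{2A},\qquad\theta=\frac{\gamma}{8\gamma_1},\qquad p_1=\frac{\theta p_0}{2}.
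\]
We treat three ranges of $v$, with $\e$ small.
\begin{itemize}
\item For $-2\delta\le v<0$ we have $b\ge-A|v|$, so $\e PP'\ge\gamma|v|/2$ wherever $P\le p_0$.
Hence $P$ exceeds $p_0$ somewhere in $[-2\delta,-\delta]$, and $P\ge p_0$ on $[-\delta,0]$.
\item For $0<v\le\min(\delta,\theta b_0/A)$ we have $b\ge b_0/2\ge Av/(2\theta)$.
So $\e PP'\ge\gamma_1v>0$ wherever $P=p_0$, and the bound $P\ge p_0$ persists.
\item For $\theta b_0/A\le v\le2\delta$ we have $b\le2Av/\theta$, so $\e PP'\le-\gamma v/2$ wherever $P\le p_1$.
If $P\le p_1$ at some $v\le\delta$ in this range, then $P$ would vanish before $2\delta$, which is impossible.
\end{itemize}
Thus $P\ge p_1$ on $[-\delta,\delta]$, as required.
\end{proof}

\section{The contraction estimate}\label{S4}

\subsection{A bound on the dissipation}
\begin{proof}[Proof of Lemma~\ref{dissipation}]
By Sard's theorem, the critical values of $u^\e$ form a countable union of compact null sets, which is meager.
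Since $M\mapsto m$ is a homeomorphism, the peaks of inadmissible cycles also form a meager set.
This proves density.

For an admissible cycle define
\[
\mathcal L(t)=\bigl|\{m<u^\e(t,\cdot)<M\}\bigr|+\sum_{\text{branches}}\int_m^MQ\,dv .
\]
The first term is continuous in $t$, because the level sets of $u^\e(t,\cdot)$ are finite.
The sum of $Q$ over the branches is continuous in $t$ at every regular value $v$ of $u^\e(t,\cdot)$.
It is also dominated by $N\sum_s\rho_s$, which is integrable.
Hence $\mathcal L$ is continuous on $[0,T_\e]$.

Exclude the times at which there is a degenerate critical point, and those at which $M$ or $m$ is a critical value of $u^\e(t,\cdot)$.
By admissibility, these times, together with $t=0$, form a closed countable set.
At any other time, a branch either stays away from the level $M$ or crosses it with $p>0$.
In the second case $p>P_s$ near that level, and \eqref{speed} identifies the flux in \eqref{kato} there:
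\begin{equation}\label{flux}
gQ-\partial_vZ=s(\partial_tX-c).
\end{equation}
The same holds at the level $m$.
For the branches crossing a regular level $v$ we have
\[
\sum s=0,\qquad\sum s\,\partial_tX=\frac d{dt}\bigl|\{u^\e<v\}\bigr| .
\]
So when we integrate \eqref{kato} in $v$ and sum over the branches, the boundary fluxes cancel the derivative of the first term of $\mathcal L$.
This gives $\mathcal L'=-d$.

A continuous function that is non-increasing off a closed countable set is non-increasing. Therefore
\[
\int_0^{T_\e}d(t)\,dt\le\mathcal L(0)\le L+N\sum_s\int_{I\cap(m,M)}\rho_s\,dv ,
\]
and Lemma~\ref{estimates}(2) completes the proof.
\end{proof}

\subsection{Choice of the approximations}
\begin{proof}[Proof of Lemma~\ref{late}]
We attach to $u^{\e_k}$ a countable family of measures on the time axis, each with mass bounded independently of $k$.

The first is the counting measure of the times at which there is a degenerate critical point or a local minimum with value $a_+/2$.
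By \eqref{extrema}, each curve of minima meets that level at most once.
So the mass is bounded in terms of $N$.
Next, for each $M\in D$, we take the measure $d(t)\,dt$ on $[0,T_{\e_k}]$ belonging to $\mathcal C_M$.
Its mass is bounded by Lemma~\ref{dissipation}.

If $\limsup_{M\to a_+}\Lambda(M)<\infty$, we add one more measure.
Choose $\hat M_k\in D$ tending to $a_+$ so slowly that the peak of $\mathcal C_{\hat M_k}$ is at most $a_+-\e_k$ and $\sum_s\int_0^{\hat M_k}\hat\rho_s\le C$.
This is possible by the definition of $\Lambda$ and Lemma~\ref{estimates}(2).
Choose $T_k\to\infty$, with $T_k\le T_{\e_k}$, such that $h_+(T_k)$ is below this peak.
For $t\le T_k$ no branch reaches the peak, so \eqref{kato} gives
\[
\frac d{dt}\sum_{\text{branches}}\int_0^{\hat M_k}v^3\hat Q\,dv\ge\sigma_k(t)-a_+^3\hat d(t),
\qquad
\sigma_k=\sum_{\text{branches}}\int_0^{\hat M_k}(3v^2g\hat Q+6v\hat Z)\,dv .
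\]
The sum on the left is continuous in $t$ and lies between $0$ and $C$.
By Lemma~\ref{dissipation}, the measure $\sigma_k(t)\,dt$ on $[0,T_k]$ therefore has bounded mass.

Include the mirror versions of all these measures.
Along a subsequence of $(\e_k)$, each converges vaguely to a finite measure $\nu_j$ on $[0,\infty)$, where $j=1,2,\dots$.
Pass to a subsequence with $t_n\ge2n$, and let $K_n=[t_n-n,t_n+n]$.
Then $\nu_j(K_n)\to0$ for each $j$.

For each $n$, take $k\ge n$ so large that three conditions hold.
First, $K_n$ lies in the time intervals on which the measures were defined.
Second, $\|u^{\e_k}(t,\cdot)-u(t,\cdot)\|_{L^1}\le1/n$ on $K_n$.
Third, for each $j\le n$, the $j$th measure of $K_n$ is at most $\nu_j(K_n)+1/n$.
Then the measure of $K_n$ tends to $0$ for every member of the family.
For the counting measures it is eventually equal to $0$.
This gives (1)--(4).
\end{proof}

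\section{Rigidity of humps}\label{S5}

In this section we fix a hump and write $\e$ for $\e_n$.
Sums over $s$ refer to its two branches, and $o(1)$ refers to the limit $n\to\infty$.

\subsection{The height is constant}
\begin{proof}[Proof of Lemma~\ref{height}]
By \eqref{extrema}, the functions $H_n(t)-Ct$ are non-increasing.
By Helly's theorem we may assume that $H_n(t)\to H(t)$ for every $t$.
It suffices to show that $H(t)$ is constant, since monotone functions converging to a continuous limit do so locally uniformly.

Suppose that $H(t_1)<H(t_2)$, with $t_1$ and $t_2$ in either order.
If $c=f'$ on an interval, then \eqref{clip} gives $|f'(M)-f'(\hat M)|\le C|M-\hat M|^2$ there, contrary to \eqref{Hf}.
So there is $M_0\in(H(t_1),H(t_2))$ with $f'(M_0)\ne c(M_0)$.
Reflecting $x$ if necessary, we assume that $f'(M_0)>c(M_0)$.

Choose $\kappa>0$ and $r>0$ so small that $W=[M_0-2r,M_0+2r]$ lies in $(H(t_1),H(t_2))$ and above $M_0/2$, and that
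\[
f'(v)-c(M)\ge2\kappa\quad\text{for }v,M\in W,\qquad 24\,rg_1\le g_0M_0 .
\]
Here $g_0$ and $g_1$ are the minimum and maximum of $g$ on $W$.
Let $\psi$ be smooth, with $0\le\psi\le1$, equal to $0$ for $v\le M_0-2r$ and to $1$ for $v\ge M_0-r$.
Take any $M<\hat M$ in $D\cap(M_0-r,M_0+r)$, and consider the cycles $\mathcal C_M$ and $\mathcal C_{\hat M}$.

\smallskip\emph{Step 1: two functionals and their difference.}
Let $w(t,v)$ be the distance between the two branches at the level $v$, with $w=0$ if that level is not reached.
Define
\[
Y(t)=\sum_s\int_0^M\psi Q\,dv-w(t,M),
\]
and define $\hat Y$ in the same way.
By \eqref{flux}, the total flux at the level $M$ is $-\partial_tw(t,M)$.
Hence \eqref{kato} gives
\begin{equation}\label{Y}
Y'=\sum_s\int(\psi'gQ+\psi''Z)\,dv-\sum_s\int\psi\,d\mu .
\end{equation}
This holds except at the finitely many times at which $H_n=M$, and $Y$ is continuous at those times.

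Below the level $M$ we have $0\le Q-\hat Q\le\rho_s-\hat\rho_s$ and $0\le Z-\hat Z\le\e(\hat P_s-P_s)$.
Put
\[
\beta=\sum_s\int_M^{\hat M}\hat\rho_s\,dv,
\]
so that $\Gamma\le g_1\beta$ by \eqref{Gamma}.
Subtracting the two versions of \eqref{Y}, and using \eqref{gaps} and Lemma~\ref{late}(3), we find
\begin{equation}\label{lip}
\bigl|(Y-\hat Y)(t)-(Y-\hat Y)(t')\bigr|\le C_1\beta|t-t'|+o(1).
\end{equation}
The constant $C_1=g_1(\|\psi'\|_\infty+\|\psi''\|_{L^1})$ does not depend on $M$ or $\hat M$.

\smallskip\emph{Step 2: the difference detects the height.}
Write $Y-\hat Y=B-R$, where
\[
B=\sum_s\int_0^M\psi(Q-\hat Q)\,dv\ge0,\qquad
R=\sum_s\int_M^{\hat M}\hat Q\,dv+w(t,M)-w(t,\hat M).
\]
If $H_n(t)<M$, then $R=0$.
If $H_n(t)>\hat M$, then
\[
R=\sum_s\int_M^{\hat M}\max(q,\hat\rho_s)\,dv\ge\beta .
\]
We claim that $B\le\beta/2$ for large $n$.

For large $n$, both speeds are at most $f'-\kappa$ on $W$.
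Integrating \eqref{cycle} for $\hat P_+$ over $(M,\hat M)$ gives
\[
g_1\beta\ge\kappa(\hat M-M),
\]
so $\beta$ is bounded below as $n\to\infty$.
The same equation shows that $\hat P_+'>0$ at any point of $W$ where $\hat P_+>g_1/\kappa$.
Since $\hat P_+(\hat M)=0$, it follows that $\hat P_+(M)\le g_1/\kappa$.
Integrating \eqref{gapeq} and using $|c-\hat c|\le2g_1\beta/M_0$, we obtain
\[
\int_{M_0-2r}^M(\rho_+-\hat\rho_+)\,dv\le\frac{3r|c-\hat c|+\e g_1/\kappa}{g_0}\le\frac\beta4+o(1).
\]
On the falling side, \eqref{cycle} gives $\e P_-P_-'\le-g_0$.
So $P_-^2\ge2g_0(M-v)/\e$, and $\int_{M_0-2r}^M\rho_-\,dv=O(\sqrt\e)$.
The claim follows.

\smallskip\emph{Step 3: conclusion.}
Suppose that $H(t)<M$ and $H(t')>\hat M$.
By Step 2, for large $n$ the function $Y-\hat Y$ is non-negative at $t$ and at most $-\beta/2$ at $t'$.
Then \eqref{lip} yields $|t-t'|\ge\tau$, where $\tau=1/(2C_1)$.

Since $M$ and $\hat M$ were arbitrary, the sets $\{H<\ell\}$ and $\{H>\ell\}$ are at distance at least $\tau$ for every $\ell\in(M_0-r,M_0+r)$.
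They contain $t_1$ and $t_2$ respectively.
So between $t_1$ and $t_2$ there is an open interval of length $\tau$ on which $H=\ell$.
This cannot happen for uncountably many $\ell$.
\end{proof}

\subsection{Squeezing between two cycles}
Once the height is constant, a crossing of the hump with a cycle cannot leave through the top.
Since $g>0$ carries it upward, it must have been absent from the start.

\begin{lemma}\label{squeeze}
Let $M\in D$.
If $M>H$, then on both branches the functions $Q$ and $Z$ belonging to $\mathcal C_M$ tend to $0$ in $L^1([-T,T]\times[\delta,M])$, for all $T,\delta>0$.
If $M<H$, the same is true of $\tilde Q$ and $\tilde Z$.
\end{lemma}

\begin{proof}
Let $M>H$.
On any compact time interval, for large $n$, the branch ends below $M$.
Thus $Q$ and $Z$ vanish near $v=M$.
Let $\psi(v)=((v-\delta/2)^+)^3$.
Then $\psi''\ge0$, and $g\psi'\ge\lambda\psi$ on $(0,M)$ for some $\lambda>0$ independent of $n$.
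By \eqref{kato}, the function $y(t)=\int\psi Q\,dv$ satisfies
\[
y'\ge\lambda y+\int\psi''Z\,dv-a_+^3d(t).
\]
Also $0\le y\le C$, by Lemma~\ref{estimates}(2).
Fix $t$ and $S\ge1$.
Integrating over $[t,t+S]$ and using Lemma~\ref{late}(3), we get
\[
y(t)+e^{-\lambda}\int_t^{t+1}\!\!\int\psi''Z\,dv\,dt'\le Ce^{-\lambda S}+o(1).
\]
Letting $n\to\infty$ and then $S\to\infty$ proves the first assertion.

If $M<H$, the branch crosses the level $M$ with positive slope.
Since $P_s(M)=0$, the functions $\tilde Q$ and $\tilde Z$ vanish near $v=M$.
Moreover $\int\tilde Q\,dv\le\int q\,dv\le L$.
The same argument now applies to the second equation in \eqref{kato}.
\end{proof}

If $H=a_+$, none of the cycles $\mathcal C_M$ lies above the hump.
The next lemma allows us to use Lemma~\ref{late}(4) instead.

\begin{lemma}\label{tall}
If $H=a_+$, then $\Lambda(M)\le2L$ for all $M\in D$ sufficiently close to $a_+$.
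\end{lemma}

\begin{proof}
Since $g'(a_+)<0$, for $M$ close to $a_+$ we have $g\ge g(M)$ on $[a_+/2,M]$ and $g\le g(M)$ on $[M,a_+]$.
Let $\chi$ be smooth and non-decreasing, equal to $0$ for $v\le a_+/4$ and to $1$ for $v\ge a_+/2$.
Put $\eta(v)=\int_0^v\chi$, and let $F(t)$ be the integral of $\eta(u_n)$ over the hump.
Then $0\le F\le La_+$, and \eqref{visc} gives
\[
F'\le Lg(M)+\sum_s\int_0^M(\chi gq-\e\chi'p)\,dv .
\]
By \eqref{E}, the last sum vanishes if $(q,p)$ is replaced by $(\rho_s,P_s)$.
Subtracting this identity gives
\[
F'\le Lg(M)-g(M)\sum_s\int_{a_+/2}^MQ\,dv+\sum_s\int_0^M(\chi g\tilde Q+\chi'\tilde Z)\,dv .
\]
Since $\sum_s\int q\,dv\le L$, the first sum is at least $\Lambda(M)-L+o(1)$.
The second tends to $0$ in $L^1_{\rm loc}(\R)$ by Lemma~\ref{squeeze}.
Integrating over $[0,T]$ and letting $n\to\infty$ yields
\[
g(M)\,(\Lambda(M)-2L)\,T\le La_+ .
\]
Now let $T\to\infty$.
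\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Take $M\in D$ with $M<H$ and $\operatorname{supp}\chi\subset(0,M)$.
We choose a larger cycle as follows.
If $H<a_+$, take $\mathcal C_{\hat M}$ with $\hat M\in D$ and $\hat M>H$.
If $H=a_+$, take the cycles of Lemma~\ref{late}(4), which exist by Lemma~\ref{tall}, and put $\hat M=a_+$.
In both cases $\tilde Q$, $\tilde Z$, $\hat Q$ and $\hat Z$ tend to $0$ in $L^1_{\rm loc}(\R\times(0,M))$, by Lemma~\ref{squeeze} and Lemma~\ref{late}(4).

Since the cycles are nested,
\[
|\rho_s-q|\le\tilde Q+\hat Q+(\rho_s-\hat\rho_s),\qquad
\e|p-P_s|\le\tilde Z+\hat Z+\e(\hat P_s-P_s).
\]
By Lemma~\ref{estimates}(1), the last terms are controlled by $\Gamma\le C(\hat M-M)+o(1)$.
Multiply \eqref{speed} by $\chi$, and integrate in $v$ and over the times between $0$ and $t$.
This gives
\[
\limsup_{n\to\infty}\Bigl|\int\chi(v)\bigl(X_n(t,v)-X_n(0,v)-c(M)t\bigr)\,dv\Bigr|\le C_\chi|t|(\hat M-M),
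\]
where $C_\chi$ does not depend on $M$ or $\hat M$.
Letting both $M$ and $\hat M$ tend to $H$, and using the continuity of $c$, completes the proof.
\end{proof}

\end{document}
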